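\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\reta}{\overline\eta}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\mc}{\mathfrak m_c}

\begin{document}

\title{Cubic forms and anomaly cancellation on nonorientable manifolds}
\author{Claude}
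\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Huang, Liu and Zhang expressed certain cubic forms on spin$^c$ and oriented 12-manifolds by indices of Dirac operators. We remove the orientability hypothesis. On any closed 12-manifold, each vector bundle realizing $w_2$ as described below gives a cubic form, and we prove that it is congruent modulo $\ZZ$ to the $\eta$-invariant of an operator of Rarita-Schwinger type. For pin$^+$ manifolds this is the anomaly cancellation of Freed and Hopkins, which we obtain as the first of infinitely many congruences: a generating series of $\eta$-invariants is a modular form of weight 14 modulo $\ZZ$. We also prove the conjecture of Freed and Hopkins that the 11-dimensional bordism group of $\mc$-manifolds is $\ZZ/2$, detected by the mod 2 index.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Background}
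Let $T$ be a virtual real vector bundle of rank 12, and put $\lambda=\frac12p_1(T)$ and $p=\frac12(p_2(T)-\lambda^2)$. In the dimensions that concern us, an integral class $x$ of degree 4 determines an $E_8$-bundle. Its adjoint bundle $V(x)$ has $\ch V(x)=248-60x+6x^2-\frac13x^3$, where $\ch$ of a real bundle means that of its complexification. With $C=\lambda+2x$, the formula of Witten \cite{W} and Freed-Hopkins \cite{FH} is the following identity of polynomials in $x$ and the Pontrjagin classes:
\begin{equation}\label{WFH}
\frac{C(p-C^2)}{48}=\Big\{\frac12\widehat A(T)\ch V(x)+\frac14\widehat A(T)\ch(T-4)\Big\}^{(12)}.
\end{equation}
On a spin 12-manifold it shows that the anomalies of the $C$-field and of the Rarita-Schwinger field of M-theory cancel.

Han, Huang, Liu and Zhang \cite{HHLZ} derived (\ref{WFH}) from a modular form of weight 14. Their main theorems (Theorems 2.5, 2.6, 3.1 and 3.2 there) are analogues of it on spin$^c$ and on oriented 12-manifolds. The method has since been carried to other dimensions and to more $E_8$ factors \cite{WY,LWY,LW}, in each case on oriented manifolds.

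Without an orientation, the index is replaced by an $\eta$-invariant, a torsion invariant which characteristic forms do not compute. The only cancellation theorem we know of in this setting is that of Freed and Hopkins \cite{FH}. It concerns \emph{$\mc$-manifolds}, which are pin$^+$ manifolds with a $w_1$-twisted integral lift of $w_4$, and it is proved by evaluation on six bordism generators found with computer assistance. The introduction of \cite{HHLZ} leaves open whether it can be reached by modularity. Freed and Hopkins also conjectured that the cancellation can be carried out in exactly two ways, which differ by a mod 2 index.

\subsection{Pin$^+$ case}
The $C$-field of an $\mc$-manifold $Z$ gives an $E_8$-bundle on the orientation cover, hence an $(E_8\times E_8)\rtimes\ZZ/2$-bundle on $Z$. So the twisted Witten class of \cite{HHLZ} has a counterpart in $KO(Z)[[q]]$. Theorem \ref{modular} says that its $\eta$-invariants form a multiple of $E_4^2E_6$ modulo $\ZZ$. The coefficient of $q$ is the theorem of Freed and Hopkins. Theorem \ref{conj} proves their conjecture.

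Both proofs use Debray's computation \cite{D} of the bordism groups of the $E_8\times E_8$ heterotic string, and they settle the two ambiguities which remain in it. Related results in odd dimensions are the modularity of $\eta$-invariants of spin manifolds due to Han and Zhang \cite{HZ}, and the approach of Tachikawa and Yamashita \cite{TY} to heterotic anomalies through topological modular forms.

\subsection{Pin$^c$ and general cases}
Let $Z$ be any closed 12-manifold and $F$ an oriented bundle with $w_2(F)=w_2(Z)$. We observe that the formulas of \cite{HHLZ} come from (\ref{WFH}) applied to the virtual bundle $T_F=TZ+F-\psi^2F$. Our main result, Theorem \ref{main}, is that for every twisted integral lift $C$ of $w_4(T_F)$,
\[
\frac d{48}\big\langle C(p_F-C^2),[Z]\big\rangle\equiv\frac12\,\reta\big(D_Z^{\Delta\otimes(T_F-2)}\big)\mod\ZZ .
\]
Here $p_F$ is the class $p$ of $T_F$, and $\Delta$ is the real spinor representation of $F$, of dimension $d$. Nonorientable plane bundles $F$ are also allowed. This gives a cubic form with an index interpretation on the spin$^{\omega_2}$ manifolds of \cite{HHLZ}. The resulting divisibility of $C(p_F-C^2)$ is optimal in every rank.

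\subsection{Organization of the paper}
Sections \ref{s1} and \ref{s2} state the results for pin$^+$ and for arbitrary manifolds. Section \ref{s3} proves the cancellation formulas. Section \ref{s4} treats dimension 11.

\section{Cubic forms on pin$^+$ 12-manifolds}\label{s1}

Let $Z$ be a closed smooth 12-manifold. Put $L=\det TZ$ and $a=w_1(Z)$, and let $\widetilde\ZZ$ be the orientation system. Let $\pi:\widehat Z\to Z$ be the orientation cover, with deck transformation $\sigma$. We write $\pi_!$ for the transfer in cohomology and $\pi_*$ for the direct image of bundles.

Let $T\in KO(Z)$ have rank 12, with $w_1(T)=a$ and $w_2(T)=0$. Then
\[ t=T-L-11 \]
is a stable spin bundle of rank 0 with $w_4(t)=w_4(T)$. It has integral classes $\lambda$ and $p$ with $2\lambda=p_1(t)$ and $2p=p_2(t)-\lambda^2$, which reduce to $w_4(t)$ and $w_8(t)$ (see \cite[\S5]{HHLZ}). The class $\lambda$ is additive and does not depend on the spin structure.

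We call $C\in H^4(Z;\widetilde\ZZ)$ \emph{characteristic} for $T$ if it reduces to $w_4(T)$. By the exact sequence of local systems
\begin{equation}\label{coef}
0\to\ZZ[\ZZ/2]\to\ZZ\oplus\widetilde\ZZ\to\ZZ/2\to0,
\end{equation}
the pair $(-\lambda,C)$ is then the image of some $x\in H^4(Z;\ZZ[\ZZ/2])=H^4(\widehat Z;\ZZ)$. Thus
\begin{equation}\label{x}
\pi_!x=-\lambda,\qquad \pi^*C=x-\sigma^*x=\pi^*\lambda+2x .
\end{equation}

Let $\cV=\sum V_jq^j=1+V(x)q+\cdots$ be the graded real bundle on $\widehat Z$ associated to $x$ and the basic representation of affine $E_8$. Let $N(\cV)$ be the graded bundle on $Z$ whose fibre at a point is the tensor product of the fibres of $\cV$ at its two preimages. With $\varphi(q)=\prod_{n\ge1}(1-q^n)$, set
\begin{equation}\label{Q}
\cQ(T,x)=\varphi(q)^{16}\,N(\cV)\otimes\bigotimes_{n\ge1}S_{q^n}(t)=1+\big(t-16+\pi_*V(x)\big)q+\cdots\in KO(Z)[[q]].
\end{equation}

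Suppose now that $Z$ is pin$^+$, and take $T=TZ$. For a real bundle $E$ let $D_Z^E$ be the twisted Dirac operator, and let $\reta=\frac12(\eta+\dim_\CC\ker)$ be the reduced $\eta$-invariant \cite{APS}. Put
\[ \kappa_Z(E)=\tfrac12\,\reta(D_Z^E)\in\RR/\ZZ . \]

\begin{theorem}\label{modular}
Let $Z$ be a closed pin$^+$ 12-manifold, and let $x\in H^4(\widehat Z;\ZZ)$ satisfy $\pi_!x=-\lambda$. Then
\[ \kappa_Z\big(\cQ(TZ,x)\big)=\kappa_Z(1)\,E_4^2E_6\quad\text{in }(\RR/\ZZ)[[q]]. \]
\end{theorem}

The coefficient of $q$ gives the following, as we show in Section \ref{pmain}.

\begin{corollary}[Freed-Hopkins \cite{FH}]\label{corFH}
On a closed $\mc$-manifold $(Z,C)$ of dimension 12,
$\frac1{48}\langle C(p-C^2),[Z]\rangle\equiv\kappa_Z(TZ-2)$ mod $\ZZ$.
\end{corollary}

The trivializations of the total anomaly form a torsor over the character group of the bordism group $\Omega^{\mc}_{11}=\pi_{11}M\mc$. The next statement is the conjecture in \cite[\S2]{FH}.

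\begin{theorem}\label{conj}
The mod 2 index of the pin$^+$ Dirac operator is an isomorphism $\Omega_{11}^{\mc}\to\ZZ/2$.
\end{theorem}

\section{Cubic forms on arbitrary 12-manifolds}\label{s2}

\begin{definition}
A \emph{twisting bundle} on $Z$ is a real vector bundle $F$ of rank $k$, with $w_2(F)=w_2(Z)$, of one of the following two kinds.
\begin{enumerate}
\item $F$ is a plane bundle, orientable or not. We put $G=O(2)$ and $\widetilde G=Pin^+(2)\cong O(2)$. We let $\Delta$ be the standard real 2-dimensional representation of $\widetilde G$, and $F^{(2)}$ the traceless part of $\mathrm{Sym}^2F$.
\item $F$ is oriented and $k$ is odd. We put $G=SO(k)$ and $\widetilde G=Spin(k)$. We let $\Delta$ be the irreducible real spinor representation, and $F^{(2)}=\psi^2F=\mathrm{Sym}^2F-\wedge^2F$.
\end{enumerate}
\end{definition}

An oriented bundle of even rank falls under (2) after adding a trivial line. Every $Z$ has a twisting bundle, for instance $TZ\oplus3L$. The case $k=1$ is that of pin$^+$ manifolds. The dimension $d$ of $\Delta$ is $1,2,4,8,8$ for $k=1,2,3,5,7$, and is a power of 2 divisible by 16 for $k\geq9$.

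Fix a lift of the structure group of $(TZ,F)$ to $(Pin^+(12)\times\widetilde G)/\{\pm1\}$. Then the Dirac operator with coefficients in $\Delta\otimes E$ is defined for every real bundle $E$. Put
\[ \kappa_F(E)=\tfrac12\,\reta(D_Z^{\Delta\otimes E})\in\RR/\ZZ,\qquad T_F=TZ+F-F^{(2)} . \]
The splitting principle gives $w(F^{(2)})=1+w_1(F)$. Hence $w_1(T_F)=a$ and $w_2(T_F)=0$, so the definitions of Section \ref{s1} apply to $T=T_F$. We denote the resulting objects by $t_F,\lambda_F,p_F$.

\begin{theorem}\label{main}
Let $Z$ be any closed 12-manifold, $F$ a twisting bundle, and $C$ a characteristic class for $T_F$. Then
\begin{equation}\label{mainf}
\frac d{48}\big\langle C(p_F-C^2),[Z]\big\rangle\equiv\kappa_F(T_F-2)\mod\ZZ,
\end{equation}
and the left side lies in $\frac12\ZZ$. If $Z$ is oriented and $C=\lambda_F+2x$, one has the equality
\begin{equation}\label{oriented}
\frac d{48}\big\langle C(p_F-C^2),[Z]\big\rangle=\frac12\ind\big(D_Z^{\Delta\otimes V(x)}\big)+\frac14\ind\big(D_Z^{\Delta\otimes(T_F-4)}\big).
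\end{equation}
\end{theorem}

If $F$ underlies a complex line bundle $\xi$ with $c_1(\xi)=c$, then rationally
\[ 2\lambda_F=p_1-3c^2,\qquad 8p_F=4p_2-p_1^2-6p_1c^2+39c^4 . \]
These are the classes $\lambda_c,p_c$ of \cite{HHLZ}, and (\ref{oriented}) is Theorem 2.5 there. If $Z$ is oriented and $F=TZ\oplus\RR$, then rationally $\lambda_F=-p_1$ and $p_F=4p_1^2-7p_2$, and (\ref{oriented}) is Theorem 3.1 there. Their Theorems 2.6 and 3.2 are the sums of these identities for $x$ and for $0$. In the notation of that paper, with $\xi_\CC=\xi\oplus\overline\xi$, the pin$^c$ case of (\ref{mainf}) reads as follows.

\begin{corollary}
Let $Z$ be a closed pin$^c$ 12-manifold with line bundle $\xi$ and Dirac operator $D^c_Z$. If $C\in H^4(Z;\widetilde\ZZ)$ reduces to $w_4+w_2^2$, then
\[ \Big\langle\frac{C(p_c-C^2)}{24},[Z]\Big\rangle\equiv\reta\big(D_Z^{c,\;T_\CC Z-\xi_\CC\otimes\xi_\CC+\xi_\CC}\big)\mod\ZZ . \]
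\end{corollary}

Indeed $\Delta\otimes\CC=\xi^{1/2}\oplus\xi^{-1/2}$, and the two summands give conjugate, hence isospectral, operators.

Theorem \ref{main} will follow from two finer statements, one for small rank and one for large rank.

\begin{theorem}\label{small}
If $k\le3$ and $\pi_!x=-\lambda_F$, then $\kappa_F(\cQ(T_F,x))=\kappa_F(1)\,E_4^2E_6$ in $(\RR/\ZZ)[[q]]$.
\end{theorem}

\begin{theorem}\label{large}
If $k\ge5$, then, whether or not a characteristic class exists,
\[ \kappa_F(T_F-2)\equiv\frac d{16}\big\langle(a^4+w_4(F))\,w_4(T_F)^2,[Z]\big\rangle\mod\ZZ. \]
\end{theorem}

\begin{remark}\rm
By Theorem \ref{main}, $\langle C(p_F-C^2),[Z]\rangle$ is divisible by $24$, $12$, $6$, $3$ for $k=1$, $k=2$, $k=3$, $k\ge5$ respectively. None of these numbers can be improved. Let $Z=\HP^2\times N^4$, with $F$ pulled back from $N$, and let $C=\lambda_F$. Write $\mu=\frac12(p_1(N)-3p_1(F))$ and $y=\lambda(\HP^2)$. Then $\lambda_F=y+\mu$ and $p_F=3y^2+y\mu$, so $C(p_F-C^2)=y^2\mu$. This evaluates to $-24$ for the $K3$ surface, to $-12$ for $(\CP^2,\mathcal O(3))$, to $-6$ for $S^4$ with $k=3$ and $p_1(F)=4$, and to $-3$ for $S^4$ with $k\geq5$ and $p_1(F)=2$.
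\end{remark}

\section{Proofs}\label{s3}

\subsection{The $\eta$-invariant in dimensions $8m+4$}
Let $M$ be a closed manifold of dimension $n\equiv4$ mod 8 with structure group $(Pin^+(n)\times\widetilde G)/\{\pm1\}$. In this subsection a coefficient bundle $E$ is a real bundle tensored with a real representation of $\widetilde G$ on which $-1$ acts by $-1$. For pin$^+$ manifolds $\widetilde G=\{\pm1\}$.

The operator $D^E_M$ is self-adjoint and quaternionic, so its eigenspaces have even complex dimension. The local variation of $\eta$ vanishes in even dimensions. Hence $\kappa_M(E)=\frac12\reta(D_M^E)\in\RR/\ZZ$ is constant under deformations through self-adjoint quaternionic operators of Dirac type. It is also a bordism invariant, because on an $(n+1)$-manifold the Atiyah-Patodi-Singer index is even and has no interior term. For these facts see \cite{G}, \cite{Sto} and \cite[\S3]{FH}; the arguments are unaffected by the representation of $\widetilde G$.

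The Clifford volume element is a section twisted by $L$, and it anticommutes with $D_M^E$. This gives the first two of the following formulas, and the third is immediate:
\begin{equation}\label{basic}
\begin{gathered}
\kappa_M(E\otimes L)=-\kappa_M(E),\qquad \kappa_M(E)=\tfrac14\ind(D_M^E)\in\tfrac12\ZZ/\ZZ\ \text{ if $M$ is oriented},\\
\kappa_M(\pi_*E)=\kappa_{\widehat M}(E).
\end{gathered}
\end{equation}
We also use Gilkey's computation \cite{G} for the untwisted operator:
\begin{equation}\label{RP}
\reta(D_{\RP^{2l}})\equiv\pm2^{-l-1}\mod\ZZ .
\end{equation}
The next lemma is of a standard kind; compare \cite{Z}.

\begin{lemma}\label{RR}
(a) Let $M\to N$ be a bundle with compact structure group, whose fibre $X$ is a closed spin manifold of dimension divisible by 4. Let $\beta$ be an equivariant real virtual bundle on $X$, and let $I$ be the equivariant index of $D_X^\beta$, a virtual representation of the cover of the structure group which acts on spinors. Then $\kappa_M(E\otimes\beta)\equiv\frac12\reta(D_N^{E\otimes I})$ for $E$ pulled back from $N$.

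(b) Let $i:N\hookrightarrow M$ have a spin normal bundle $\nu$ of rank divisible by 8, and let $i_!$ be the push-forward in $KO$-theory. Then $\kappa_M(i_!E)=\kappa_N(E)$.
\end{lemma}

\begin{proof}
(a) We may assume that $\beta$ is a bundle. Using a principal connection, deform the operator to $\epsilon D_h+D_X$. Here $\epsilon$ is the chirality of the fibre, and the horizontal operator $D_h$ commutes with $\epsilon$ and $D_X$. On the orthogonal complement of $\ker D_X$ this operator is invertible and anticommutes with $\epsilon D_X$, so it contributes nothing. On $\ker D_X=I^+\oplus I^-$ it is $D_N^{E\otimes I^+}\oplus(-D_N^{E\otimes I^-})$. Both summands are quaternionic, so $\frac12\reta$ of the second is $-\frac12\reta(D_N^{E\otimes I^-})$ modulo $\ZZ$.

(b) Remove from $M\times[0,1]$ a tubular neighbourhood of $N\times\{\frac12\}$. Push $E$ forward from what remains of $N\times[0,\frac12]$. This is a bordism from $(M,i_!E)$ to the union of $(M,0)$ and the sphere bundle $S(\nu\oplus\RR)$, the latter carrying $E$ times the Bott class. The equivariant index of the Bott class is 1, so (a) applies.
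\end{proof}

\begin{lemma}\label{string}
Let $M$ be a closed manifold of dimension at most 12, and let $\gamma\in KO(M)$ have rank 0 and lift to $BString$. Then $\gamma=i_!1$ for a submanifold $N$ of codimension 8 which has a spin normal bundle and is dual to $w_8(\gamma)$.
\end{lemma}

\begin{proof}
The $KO$-theory Thom class gives a map $MSpin(8)\to BString$, under which $w_8$ pulls back to the mod 2 Thom class. On $\pi_{8+j}$, for $0\le j\le6$, it is the isomorphism $\Omega_j^{Spin}\to KO_j$. So $\gamma$ lifts to $MSpin(8)$, and we take the transverse preimage of the zero section.
\end{proof}

\subsection{An exact sequence of bordism groups}\label{ssb}
Put $K=K(\ZZ,4)$ and $\cX=(K\times K)\times_{\ZZ/2}E\ZZ/2$. The space $\cX$ classifies double covers $\pi$ together with a class $x$ of degree 4 on the total space. Let $\cB$ be the homotopy fibre of
\[ \lambda+\pi_!x:\ BSpin\times\cX\to K. \]
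It carries a stable spin bundle $t$ and the line bundle $L$ of the cover.

\begin{lemma}\label{B}
$\Omega_*^{\mc}$ is the bordism group of manifolds $M$ with a map to $\cB$ and a stable isomorphism $TM\cong t\oplus L$.
\end{lemma}

\begin{proof}
The map $(t,L)\mapsto t\oplus L$ is an equivalence $BSpin\times B\ZZ/2\to BPin^+$. For a $\ZZ/2$-module $R$, let $K(R)$ be the space over $B\ZZ/2$ which represents $H^4(-;R)$. Then $K(\ZZ[\ZZ/2])=\cX$, and (\ref{coef}) identifies this with the homotopy pullback $K(\ZZ)\times_{K(\ZZ/2)}K(\widetilde\ZZ)$. By definition $B\mc=BPin^+\times_{K(\ZZ/2)}K(\widetilde\ZZ)$, formed along $w_4$. Since $w_4$ is the reduction of $-\lambda(t)$, we get $B\mc\simeq BPin^+\times_{K(\ZZ)}\cX=\cB$.
\end{proof}

A similar pair of classes exchanged by the deck transformation occurs in the cohomology computations of \cite{FH}. If we ask instead for $TM\cong t$, we obtain bordism groups $\Omega_*^{het}$. Since $BE_8\to K$ is an isomorphism on homotopy groups through degree 15, in our range these are the groups of the $E_8\times E_8$ heterotic string with its exchange symmetry. (The class $c_1+c_2$ of \cite{D} is $\pi_!x$, up to a sign which is absorbed by $x\mapsto-x$.)

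\begin{theorem}[Debray {\cite[Theorem 1]{D}}]\label{Debray}
The group $\Omega_{11}^{het}$ has order 64. Moreover
\[ \Omega_8^{het}\cong\ZZ^3\oplus(\ZZ/2)^i,\qquad\Omega_9^{het}\cong(\ZZ/2)^j,\qquad\Omega_{10}^{het}\cong(\ZZ/2)^l, \]
where $(i,j,l)$ is either $(1,4,4)$ or $(2,6,5)$.
\end{theorem}

The double cover $S(L)$ of $\cB$ is the fibre of $\lambda+x_1+x_2$ on $BSpin\times K\times K$, so it is $BSpin\times K$. The cofibration $S(L)_+\to\cB_+\to\cB^L$, twisted by $1-t-L$, gives the Smith exact sequence (see \cite{Smith})
\begin{equation}\label{smith}
\cdots\to\Omega_n^{Spin}(K)\to\Omega_n^{\mc}\to\Omega_{n-1}^{het}\xrightarrow{\ \partial\ }\Omega_{n-1}^{Spin}(K)\to\cdots .
\end{equation}
Up to sign, $\partial$ sends a manifold $Y$ to its double cover $(\widehat Y,x)$ with the lifted spin structure.

\subsection{Proof of Theorem \ref{modular}}
The pair $(Z,x)$ lifts to $\cB$, and both sides of the theorem are homomorphisms on $\Omega_{12}^{\mc}$. We show that they agree on spin manifolds and on one further manifold, and that these generate the group.

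Suppose $Z$ is spin. Then $x$ is a pair $(x_1,x_2)$ with $\lambda+x_1+x_2=0$. By \cite[Lemma 4.1]{HHLZ}, whose exponential factor is then 1, the series $\ind(D_Z^{\cQ})$ is a modular form of weight 14 over $SL(2,\ZZ)$. So it equals $\ind(D_Z)E_4^2E_6$. Dividing by 4 proves the theorem in this case.

Next let $y$ generate $H^4(S^4;\ZZ)$, let $\zeta$ be a bundle of rank 8 over $S^4$ with $\lambda(\zeta)=-2y$, and put
\[ W=\mathbb P(\zeta\oplus\RR). \]
This $\RP^8$-bundle is one of the generators used in \cite{FH}. Its orientation bundle $L$ is the tautological line bundle, and $t=\zeta\otimes L-8$. Choose $\zeta^\perp$ with $\zeta\oplus\zeta^\perp=\RR^{16}$. Then $W\subset S^4\times\RP^{16}$ is the transverse zero set of a section of $\zeta^\perp\otimes L$. Since $\lambda(8L)=2\lambda(4L)=0$, restriction to the two factors shows that $\lambda(t)=-2y$. So the pullback $x$ of $y$ to $\widehat W$ satisfies $\pi_!x=-\lambda$.

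For $E=E_++E_-\otimes L$ with $E_\pm\in KO(S^4)$, write $E^\sigma=E_+-E_-$. Lemma \ref{RR}(a), (\ref{basic}) and (\ref{RP}) give
\[ \kappa_{S^4\times\RP^{16}}(E)=\pm2^{-10}\langle\ch E^\sigma,[S^4]\rangle . \]
A lift of $-1\in SO(8)$ acts with opposite signs on the two half-spin representations. Hence the $KO$-theory Euler class $e$ of $\zeta^\perp\otimes L$ has $e^\sigma=\pm(S^+(\zeta^\perp)+S^-(\zeta^\perp))$, whose Chern character is $\pm16(1+\frac y2)$. By Lemma \ref{RR}(b),
\begin{equation}\label{kW}
\kappa_W(E)=\pm\frac1{64}\Big\langle\big(1+\frac y2\big)\ch E^\sigma,[S^4]\Big\rangle,
\end{equation}
with a sign independent of $E$. In particular $\kappa_W(1)=\pm\frac1{128}$.

\begin{lemma}\label{gen}
$\Omega_{12}^{\mc}$ is generated by $W$ and the image of $\Omega_{12}^{Spin}(K)$. Moreover $\Omega_{11}^{het}\cong\ZZ/64$.
\end{lemma}

\begin{proof}
The homomorphism $2\kappa(1)$ vanishes on spin manifolds and has order 64 on $W$. By (\ref{smith}), the quotient of $\Omega_{12}^{\mc}$ by the spin classes embeds in $\Omega_{11}^{het}$, which has order 64.
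\end{proof}

It remains to compute $\kappa_W(\cQ)$. Put $\vartheta=\prod_{n\geq1}\frac{1-q^n}{1+q^n}=\varphi(q)^2/\varphi(q^2)$. If $\pm z_j$ are the Chern roots of $\zeta\otimes\CC$, then $\sum z_j^2=-4y$, and
\[ \ch\Big(\bigotimes_nS_{q^n}(t)\Big)^\sigma=\prod_{n\ge1}\prod_{j=1}^4\frac{(1-q^n)^2}{(1+q^ne^{z_j})(1+q^ne^{-z_j})}=\vartheta^8\Big(1+4y\sum_{n\ge1}\frac{q^n}{(1+q^n)^2}\Big). \]
The series $\varphi^8\ch\cV$ is the theta series of the $E_8$ lattice \cite[\S4.1]{HHLZ}. By Weyl invariance its quadratic term is a multiple of $E_4'=q\frac d{dq}E_4$, and the coefficient of $q$ fixes the multiple. So $\varphi^8\ch\cV=E_4-\frac y4E_4'$. Since $N(\cV)^\sigma=\sum_j\psi^2(V_j)q^{2j}$, we obtain, with $q=e^{2\pi\sqrt{-1}\tau}$,
\[ \varphi^{16}\ch N(\cV)^\sigma=\vartheta^8\big(E_4(2\tau)-yE_4'(2\tau)\big). \]
Now use
\[ 1+8\sum_{n\ge1}\frac{q^n}{(1+q^n)^2}=\frac{4E_2(2\tau)-E_2(\tau)}3,\qquad E_4'=\frac{E_2E_4-E_6}3 . \]
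With $e_2(\tau)=2E_2(2\tau)-E_2(\tau)$, formula (\ref{kW}) becomes
\[ \kappa_W(\cQ)=\pm\frac f{128},\qquad f=\frac{\vartheta^{16}}3\big(e_2(\tau)E_4(2\tau)+2E_6(2\tau)\big)=1-24q-24q^2+\cdots . \]
So we must show that $f\equiv E_4^2E_6$ mod 128. We do this by adding the twisted sectors, as one does for orbifolds \cite{DHVW}.

The function $f$ is a modular form of weight 14 over $\Gamma_0(2)$. The transformation laws of the Dedekind function and the Eisenstein series give
\[ g(\tau):=\tau^{-14}f(-1/\tau)=\frac83\,q\,\frac{\varphi(q)^{32}}{\varphi(q^{1/2})^{16}}\,(E_6-e_2E_4)(\tau/2). \]
Since $e_2\equiv E_4\equiv E_6\equiv1$ mod 24, we have $g\in64q\,\ZZ[[q^{1/2}]]$. Therefore $g(\tau)+g(\tau+1)\in128q\,\ZZ[[q]]$. The trace $f(\tau)+g(\tau)+g(\tau+1)$ is a modular form of weight 14 over $SL(2,\ZZ)$ with constant term 1, so it is $E_4^2E_6$. This proves the congruence and the theorem. \qed

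\subsection{Proof of Theorem \ref{small}}
The case $k=1$ is Theorem \ref{modular}. For $k=2,3$ we construct a closed pin$^+$ 12-manifold $Z'$ and a map $h:Z'\to Z$ such that
\begin{equation}\label{cover}
TZ'=h^*T_F\ \text{ in }KO(Z'),\qquad\kappa_{Z'}(h^*E)=\kappa_F(E)\ \text{ for all }E\in KO(Z).
\end{equation}
The first equation implies that $h$ pulls back the orientation cover to the orientation cover, and that $\cQ(TZ',h^*x)=h^*\cQ(T_F,x)$. The result then follows from Theorem \ref{modular} on $Z'$. For $k=2$, the manifold $Z'$ is a branched double cover, made with the fibrewise squaring map as in \cite{A}.

We choose a closed $G$-manifold $X$ of dimension 8, an invariant open set $X_0$, and a $G$-bundle $R$ of rank 8 on $X_0$ with an invariant section $s$ whose zero set is compact.
\begin{itemize}
\item For $k=2$, regard $F$ and $F^{(2)}$ as representations of $O(2)$, and put $U=3\det\oplus\,\RR^3$. Let $X_0=F\oplus U$, with one-point compactification $X$. Let $R=F^{(2)}\oplus U$ and $s(z,v)=(z^2,v)$.
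\item For $k=3$, let $X_0=S^2\times\RR^6\subset X=S^2\times S^6$. Let $R=(TS^2)^{\otimes_\CC2}\oplus\RR^6$ and $s(z,v)=(0,v)$.
\end{itemize}
In both cases $TX_0-R=F-F^{(2)}$ in $KO_G(X_0)$. For $k=3$ this is because $F=TS^2\oplus\RR$ on $S^2$. In both cases $R$ has a $G$-equivariant spin structure, while on the spinors of $X$ the group $\widetilde G$ acts, with $-1$ acting as $-1$. For $k=2$ this follows from $w(R)=(1+w_1(F))^4$, $w_1(F\oplus U)=0$ and $w_2(F\oplus U)=w_2(F)$.

Let $\beta\in KO_G(X)$ be the pullback by $s$ of the Thom class of $R$, extended by zero. With suitable orientations, the fixed point formula gives the character of its index on the maximal torus:
\[ m\,\frac{z-z^{-1}}{z^{1/2}-z^{-1/2}}=m\,(z^{1/2}+z^{-1/2}),\qquad m=1\text{ for }k=2,\quad m=2\text{ for }k=3 . \]
This is the character of $\Delta$. A virtual representation of $\widetilde G$ on which $-1$ acts as $-1$ is determined by its restriction to the torus. (For $Pin^+(2)$ such representations are induced from the torus.) Hence the index is $\Delta$.

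Let $M\to Z$ be the bundle with fibre $X$ associated to $F$. It is a pin$^+$ manifold of dimension 20. Perturb the section induced by $s$ on a compact set to make it transverse, and let $Z'$ be its zero set. Then $TZ'=h^*(TZ+F-F^{(2)})$ and $i_!1=\beta$. By Lemma \ref{RR},
\[ \kappa_{Z'}(h^*E)=\kappa_M(E\otimes\beta)=\kappa_F(E). \]
This proves (\ref{cover}). \qed

\subsection{Proof of Theorem \ref{large}}
Throughout this subsection $k\ge5$.

\begin{lemma}\label{filt}
If $\gamma\in KO(Z)$ has rank 0 and lifts to $BString$, then
\[ \kappa_F(\gamma)=\frac d{16}\big\langle(a^4+w_4(F))\,w_8(\gamma),[Z]\big\rangle . \]
In particular $32\,\kappa_F(1)=0$.
\end{lemma}

\begin{proof}
By Lemmas \ref{string} and \ref{RR}(b), it suffices to show that $\kappa_N(\Delta)=\frac d{16}\langle a^4+w_4(F),[N]\rangle$ on closed 4-manifolds $N$. There $F$ reduces to rank 5, and $\Delta$ restricts to $d/8$ copies of the real spinor representation of $Spin(5)$. So it is enough to treat $k=7$ and $d=8$.

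Both sides are invariants of bordism of pairs $(N,F)$ with a spin structure on $TN-L+F$. In dimensions at most 5 this stable spin bundle is arbitrary and determines $F$. So the bordism group is the unoriented group $\mathfrak N_4(BSpin)\cong(\ZZ/2)^3$. Consider $\RP^4$ with $F$ trivial, $\CP^2$ with $F=\mathcal O(1)\oplus\RR^5$, and $S^4$ with $p_1(F)=2$. The numbers $a^4$, $w_2(F)^2$, $w_4(F)$ show that they form a basis. On oriented $N$ we have $\kappa_N(\Delta)=\frac14(p_1(F)[N]-\operatorname{sign}N)$. Together with (\ref{RP}), this shows that both sides take the values $\frac12,0,\frac12$ on the basis.

For the last claim take $\gamma=8L-8$, for which $\kappa_F(\gamma)=-16\kappa_F(1)$.
\end{proof}

For an oriented bundle with Chern roots $\pm z_j$, let $\rho\in KO[\frac13]$ be given by the virtual representation with character $\prod_j\frac13(1+2\cosh z_j)$. The class $\rho$ is invertible and takes sums to products, so it extends to oriented virtual bundles. For a spin bundle $\nu$ of rank $8j$ with Thom class $b$, the Adams operation satisfies \cite{A}
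\begin{equation}\label{cann}
\psi^3b=3^{4j}\rho(\nu)\,b .
\end{equation}

\begin{lemma}\label{adams}
$\kappa_F$ takes values in $\ZZ[\frac12]/\ZZ$, so it extends to $KO(Z)[\frac13]$. One has $\kappa_F(\rho(t_F)^{-1})=3^6\kappa_F(1)$.
\end{lemma}

\begin{proof}
We first claim that on a closed pin$^+$ manifold $M$ of dimension $n\equiv4$ mod 8, the values of $\kappa_M$ lie in $\ZZ[\frac12]/\ZZ$ and
\begin{equation}\label{psi}
\kappa_M\big(\rho(TM-L)^{-1}\psi^3E\big)=3^{n/2}\kappa_M(E).
\end{equation}
For $M=\RP^n$, the ring $KO(M)$ is spanned by $1$ and $L$, and $\psi^3$ is the identity. The class $\rho(TM-L)=\rho(nL)$ becomes $3^{-n/2}$ on setting $L=-1$. So the claim follows from (\ref{basic}) and (\ref{RP}). A general $M$ embeds in some $\RP^{n+8j}$ so that $L$ pulls back to $L$, and then the normal bundle is spin. The claim for $M$ follows from that for $(\RP^{n+8j},i_!E)$, by Lemma \ref{RR}(b) and (\ref{cann}).

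Now choose $8j>k$, and let $M$ be the fibrewise one-point compactification of $F\oplus\RR^{8j-k}$. It is pin$^+$, with stable tangent bundle $TZ+F$. If $b$ is the $Spin(k)$-equivariant Bott class of the fibre, then $\beta=\Delta\otimes b$ is $SO(k)$-equivariant. Lemma \ref{RR}(a) gives $\kappa_M(E\otimes\beta)=\kappa_F(E)$. The identity
\[ (1+2\cosh z)\cosh\tfrac{3z}2=(1+2\cosh2z)\cosh\tfrac z2 \]
and (\ref{cann}) give $\psi^3\beta=3^{4j}\rho(\psi^2F)\beta$. So (\ref{psi}) with $E=\beta$ is the assertion.
\end{proof}

On a finite skeleton of $BSpin$ of large dimension, with universal bundle $t$ of rank 0, put $\gamma=\rho(t)^{-1}-1+\frac13t$. Let $s_1=\sum z_j^2=2\lambda$ and $s_2=\sum z_j^4=2\lambda^2-4p$. Up to degree 8,
\[ \ch\rho(t)^{-1}=1-\frac{s_1}3+\frac{s_2}{36}+\frac{s_1^2}{18},\qquad\ch t=s_1+\frac{s_2}{12},\qquad\ch\gamma=\frac{3\lambda^2-2p}9 . \]
The space $BSpin$ is 3-connected, and its integral cohomology in degrees 4 and 8 is torsion free. So for large $m$, the class $3^m\gamma$ is represented by an integral class which lifts to $BString$. On $BString$, the degree 8 part of the Chern character is an integral generator, which reduces to $w_8$. Hence $w_8(3^m\gamma)=w_4(t)^2$.

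Pull $\gamma$ back along $t_F$, and let $\varepsilon\in\frac12\ZZ/\ZZ$ denote the right side of Theorem \ref{large}. Lemma \ref{filt} gives $\kappa_F(3\gamma)=\varepsilon$. Lemma \ref{adams} gives
\[ \kappa_F(3\gamma)=\kappa_F(t_F)+3\cdot728\,\kappa_F(1). \]
Since $3\cdot728\equiv8$ mod 32, we get $\kappa_F(t_F+8)=\varepsilon$. Finally $T_F-2=t_F+8+(1+L)$, and $\kappa_F(1+L)=0$. \qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{corFH}}\label{pmain}
If $\pm z_j$ are the Chern roots of $F\otimes\CC$, those of $F^{(2)}\otimes\CC$ are $\pm2z_j$. Therefore
\[ \widehat A(TZ)\ch\Delta=d\,\widehat A(TZ)\prod_j\cosh\frac{z_j}2=d\,\widehat A(T_F). \]
So (\ref{oriented}) is (\ref{WFH}) for $T=T_F$, multiplied by $d$.

For general $Z$, choose $x$ as in (\ref{x}) and apply (\ref{oriented}) on $\widehat Z$. The last index vanishes, since its integrand is invariant under the orientation reversing map $\sigma$. The left side is twice the corresponding number on $Z$. Hence
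\begin{equation}\label{half}
\frac d{48}\big\langle C(p_F-C^2),[Z]\big\rangle=\frac14\ind\big(D_{\widehat Z}^{\Delta\otimes V(x)}\big)\equiv\kappa_F(\pi_*V(x))\mod\ZZ,
\end{equation}
and this number lies in $\frac12\ZZ$ because the index is even.

\emph{The case $k\le3$.} Compare the coefficients of $q$ in Theorem \ref{small}, using (\ref{Q}) and $E_4^2E_6=1-24q+\cdots$. This gives $\kappa_F(t_F+8+\pi_*V(x))=0$. As $\kappa_F(t_F+8)=\kappa_F(T_F-2)$, formula (\ref{mainf}) follows from (\ref{half}). For $k=1$ it is Corollary \ref{corFH}.

\emph{The case $k\ge5$.} Put $u=w_4(t_F)$, and abbreviate evaluation on the mod 2 fundamental class by $\langle\ \rangle$. By (\ref{half}) the integer $\langle C(p_F-C^2),[Z]\rangle$ is divisible by 3. So the left side of (\ref{mainf}) is congruent to $\frac d{16}\langle u(w_8(t_F)+u^2)\rangle$. Since $u$ is a transfer from $\widehat Z$, we have $au=0$. If $k\geq9$, then $16\mid d$ and both sides of (\ref{mainf}) vanish, by Theorem \ref{large}. If $k\le7$, that theorem reduces us to showing
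\begin{equation}\label{SW}
\langle u(w_8(t_F)+u^2)\rangle=\langle u^2w_4(F)\rangle .
\end{equation}

Write $w_i=w_i(F)$, and let $v=\Sq^{-1}w$ denote total Wu classes. The operations $\Sq_F(y)=w(F)\Sq(y)$ describe the Steenrod squares on the Thom space of $F$, so they satisfy the Adem relations. Wu's formula gives
\begin{equation}\label{Wu}
\langle\Sq_F^iy\rangle=\langle v_i(TZ+F)\,y\rangle\qquad(\deg y=12-i),
\end{equation}
where
\[ v(TZ+F)=v(t_F)v(L)=\big(1+u+(w_8(t_F)+u^2)+\cdots\big)(1+a+a^2+a^4+\cdots). \]
Put $\bar v=v(F)^{-1}=\Sq_F^{-1}(1)$. The conjugates of $\Sq^4$ and $\Sq^8$ are $\Sq^4+\Sq^3\Sq^1$ and $\Sq^8+\Sq^7\Sq^1+\Sq^6\Sq^2$. As $w_1=w_8=0$, we get $\bar v_4=w_4$ and $\bar v_8=\Sq_F^6w_2$. Now $v(TZ)=v(TZ+F)\bar v$ vanishes in degree 8. Multiplying by $u$ and using $au=0$ gives
\[ u(w_8(t_F)+u^2)+u^2w_4=u\,\Sq_F^6w_2 . \]
We have $\Sq_F^2w_2=0$, and $\Sq_F^{10}w_2=0$ because $k\le7$. By (\ref{Wu}) and the relation $\Sq^4\Sq^6=\Sq^{10}+\Sq^8\Sq^2$,
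\[ \langle(u+a^4)\Sq_F^6w_2\rangle=\langle\Sq_F^4\Sq_F^6w_2\rangle=0,\qquad
\langle a^4\Sq_F^6w_2\rangle=\langle\Sq_F^6(a^4w_2)\rangle=\langle a^6uw_2\rangle=0 . \]
Adding these proves (\ref{SW}), and with it Theorem \ref{main}. \qed

\section{The bordism group of $\mc$-manifolds in dimension 11}\label{s4}

We first decide between the two alternatives of Theorem \ref{Debray}. Let
\[ \cA=(K\vee K)\times_{\ZZ/2}E\ZZ/2\simeq K\vee B\ZZ/2, \]
a subspace of $\cX$. The class $\pi_!x$ restricts to the fundamental class on $K$ and to zero on $B\ZZ/2$. The quotient $\cX/\cA$ is the pointed homotopy orbit space of $K\wedge K$. The reduced homology of $K\wedge K$ begins with $\ZZ$ in degree 8, with trivial action, and vanishes in degree 9. Thus
\begin{equation}\label{rel}
H_n(\cX,\cA)=0\ \ (n<8),\qquad H_8(\cX,\cA)=\ZZ,\qquad H_9(\cX,\cA)=\ZZ/2 .
\end{equation}
Let $P$ generate $H^8(\cX,\cA;\ZZ/2)$. In this section $L$ is the line bundle of the double cover and $a=w_1(L)$. The class $aP$ detects $H_9(\cX,\cA)$.

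\begin{lemma}\label{nine}
Let $Y$ be a closed spin 9-manifold with a double cover $\pi:\widehat Y\to Y$ and a class $x\in H^4(\widehat Y;\ZZ)$ such that $\lambda(Y)+\pi_!x=0$. Then $\langle aP,[Y]\rangle=0$.
\end{lemma}

\begin{proof}
For $E\in KO(Y)$, let $\mu(E)$ be the mod 2 index of the Dirac operator with coefficients in $E\otimes(1+L)$. We need two formulas, valid for any double cover of a closed spin 9-manifold:
\begin{equation}\label{mu}
\mu(\gamma)=\langle a\,w_8(\gamma),[Y]\rangle\ \text{ for $\gamma$ as in Lemma \ref{string}},\qquad\mu(TY-9)=\langle a\,w_4(Y)^2,[Y]\rangle .
\end{equation}
Lemma \ref{string} reduces the first to circles, where it is clear. In the second, both sides vanish for trivial covers, so they are homomorphisms on $\widetilde\Omega_9^{Spin}(B\ZZ/2)\cong\Omega_8^{Pin^-}\cong(\ZZ/2)^2$ \cite{ABP}. Let $B$ be a closed spin 8-manifold with $\lambda=0$ and $\widehat A(B)=1$. The invariants $\mu(1)$ and $aw_4^2$ show that the group is generated by $B\times S^1$ and $\HP^2\times S^1$, with the connected cover of the circle. On any such product $M^8\times S^1$ we have, modulo 2,
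\[ \mu(TY-9)\equiv\ind(D_M^{TM})=24\widehat A(M)-\operatorname{sign}M\equiv\langle w_4^2,[M]\rangle . \]
This proves (\ref{mu}).

The fibre of $\lambda:BSpin\to K$ is 7-connected with $\pi_8=\ZZ$. So the only obstruction to lifting $x$ to $BSpin$ lies in the torsion free group $H^9(\widehat Y;\ZZ)$, and it is pulled back from the finite group $H^9(K;\ZZ)$. Hence there is a stable spin bundle $U$ of rank 0 on $\widehat Y$ with $\lambda(U)=x$. We claim that $\pi_*U$ is spin, with
\begin{equation}\label{push}
\lambda(\pi_*U)=\pi_!x,\qquad w_8(\pi_*U)=\pi_!w_8(U)+P .
\end{equation}
The universal example is the pair $(\cX',\cA')$ defined like $(\cX,\cA)$, with $BSpin$ in place of $K$. Its cohomology vanishes below degree 8, and mod 2 it is spanned by $P$ in degree 8. On $\cA'\simeq BSpin\vee B\ZZ/2$, the bundle $\pi_*U$ is the universal bundle on the first summand and zero on the second. This proves the claim up to the coefficient of $P$. The Whitney formula on $BSpin\times BSpin$ shows that this coefficient is 1.

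By (\ref{push}), $\gamma=TY-9+\pi_*U$ lifts to $BString$. The Wu class $w_8(Y)+w_4(Y)^2$ vanishes, so $w_8(\gamma)=\pi_!w_8(U)+P$. Also $\pi_*U\otimes L\cong\pi_*U$, so $\mu(\pi_*U)=0$. The class $a$ annihilates all transfers, and $w_4(Y)$ is one. Therefore
\[ \langle aP,[Y]\rangle=\mu(\gamma)=\mu(TY-9)=\langle a\,w_4(Y)^2,[Y]\rangle=0 .\qedhere \]
\end{proof}

\begin{theorem}\label{het}
In Theorem \ref{Debray} one has $(i,j,l)=(1,4,4)$.
\end{theorem}

\begin{proof}
For a space over $\cX$, let $h_*$ be the bordism of spin manifolds mapping to it, with a trivialization of $\lambda+\pi_!x$. This is twisted string bordism, and $h_*(\cX)=\Omega_*^{het}$. Consider the exact sequence
\[ h_9(\cX)\to h_9(\cX,\cA)\xrightarrow{\ \delta\ }h_8(\cA)\to h_8(\cX)\to h_8(\cX,\cA). \]
By (\ref{rel}) and the Atiyah-Hirzebruch spectral sequence, $h_8(\cX,\cA)=\ZZ$. In the same way $h_9(\cX,\cA)$ is finite, and the fundamental class maps it onto $H_9(\cX,\cA)$. By Lemma \ref{nine} the first arrow is not onto. So the image of $\delta$ is a nonzero finite group, and the torsion subgroup of $h_8(\cX)$ is a proper quotient of that of $h_8(\cA)$.

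Since $h_*(K)=\Omega_*^{Spin}$, the forgetful map gives a splitting $h_8(\cA)=\Omega_8^{Spin}\oplus\widetilde\Omega_8^{String}(B\ZZ/2)$. The first summand is free. For $0\le n\le7$ the groups $\Omega_n^{String}$ are $\ZZ,\ZZ/2,\ZZ/2,\ZZ/24,0,0,\ZZ/2,0$. So the spectral sequence for the second summand has four nonzero terms $E^2_{7,1},E^2_{6,2},E^2_{5,3},E^2_{2,6}$, each of order 2. The first two are hit by $d_2$, because $\Sq^2a^7=a^9$ and $\Sq^2a^6=a^8$. Thus the torsion of $h_8(\cA)$ has order at most 4, and that of $h_8(\cX)$ has order at most 2. This excludes $i=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}]
Stong \cite{Stong} showed that $\Omega_{11}^{Spin}(K)=0$. By (\ref{smith}), $\Omega_{11}^{\mc}$ is therefore the kernel of
\[ \partial:\ \Omega_{10}^{het}\cong(\ZZ/2)^4\to\Omega_{10}^{Spin}(K). \]
On the target consider the three mod 2 invariants $\ind_2(D)$, $\ind_2(D^{V(x)})$ and $w_6x$. Let $T^2$ be the torus with the periodic spin structure. We evaluate these invariants on $\partial Y$ for three manifolds $Y$.
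\begin{itemize}
\item Let $Y=B\times T^2$, with a connected double cover of $T^2$ and $x=0$. The values are $(1,0,0)$.
\item Let $Y=\HP^2\times T^2$, with the trivial cover and $x=(0,-\lambda)$. On $\HP^2$ the index of $D^{V(x)}$ is $\langle6x^2+5\lambda x,[\HP^2]\rangle$, which is 1 for $x=-\lambda$. The values are $(0,1,0)$.
\item Let $Y$ be a spin 10-manifold with $w_4w_6\ne0$ \cite{ABP}, with the trivial cover and $x=(0,-\lambda)$. The third value is 1.
\end{itemize}
So the image of $\partial$ has order at least 8, and $\Omega_{11}^{\mc}$ has order at most 2.

It remains to exhibit an $\mc$-manifold with nonzero mod 2 index (compare \cite{FH}). This index is the parity of the complex dimension of the space of harmonic sections of the irreducible pinor bundle. Let $N$ be the mapping torus of a reflection of the flat torus $T^2$. Then $B\times N$ is pin$^+$ with $w_4=0$, so it is an $\mc$-manifold. Its harmonic pinors are the vectors of $\ker D_B\otimes\CC^2$ fixed by the monodromy. The monodromy is the chirality of $B$ tensored with an involution of $\CC^2$ of trace zero. So the fixed space has dimension $\dim\ker D_B\equiv\widehat A(B)=1$ mod 2.
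\end{proof}

\begin{thebibliography}{99}

\bibitem{A} J. F. Adams, On the groups $J(X)$, I and II, Topology 2 (1963) and 3 (1965).

\bibitem{ABP} D. W. Anderson, E. H. Brown and F. P. Peterson, The structure of the Spin cobordism ring, Ann. of Math. 86 (1967); Pin cobordism and related topics, Comment. Math. Helv. 44 (1969).

\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, Spectral asymmetry and Riemannian geometry I, Math. Proc. Cambridge Philos. Soc. 77 (1975).

\bibitem{D} A. Debray, Bordism for the 2-group symmetries of the heterotic and CHL strings, Contemp. Math. 802 (2024), arXiv:2304.14764.

\bibitem{Smith} A. Debray, S. K. Devalapurkar, C. Krulewski, Y. L. Liu, N. Pacheco-Tallaj and R. Thorngren, The Smith fiber sequence and invertible field theories, arXiv:2405.04649.

\bibitem{DHVW} L. Dixon, J. Harvey, C. Vafa and E. Witten, Strings on orbifolds, Nuclear Phys. B 261 (1985).

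\bibitem{FH} D. S. Freed and M. J. Hopkins, Consistency of M-theory on nonorientable manifolds, Q. J. Math. 72 (2021), arXiv:1908.09916.

\bibitem{G} P. B. Gilkey, The eta invariant for even dimensional $\mathrm{PIN}_c$ manifolds, Adv. Math. 58 (1985).

\bibitem{HHLZ} F. Han, R. Huang, K. Liu and W. Zhang, Cubic forms, anomaly cancellation and modularity, arXiv:2005.02344.

\bibitem{HZ} F. Han and W. Zhang, $\eta$-invariant and modular forms, arXiv:1312.7494.

\bibitem{LW} S. Liu and Y. Wang, Elliptic genera and $E_8$ bundles in odd dimensions, arXiv:2601.18221.

\bibitem{LWY} S. Liu, Y. Wang and Y. Yang, Anomaly cancellation and modularity: $E_8\times E_8\times E_8$ case, arXiv:2402.15138.

\bibitem{Sto} S. Stolz, Exotic structures on 4-manifolds detected by spectral invariants, Invent. Math. 94 (1988).

\bibitem{Stong} R. E. Stong, Calculation of $\Omega_{11}^{spin}(K(\ZZ,4))$, in: Workshop on Unified String Theories (Santa Barbara, 1985), World Scientific, 1986.

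\bibitem{TY} Y. Tachikawa and M. Yamashita, Topological modular forms and the absence of all heterotic global anomalies, arXiv:2108.13542.

\bibitem{WY} Y. Wang and Y. Yang, Anomaly cancellation formulas and $E_8$ bundles, arXiv:2305.00786.

\bibitem{W} E. Witten, On flux quantization in M-theory and the effective action, J. Geom. Phys. 22 (1997).

\bibitem{Z} W. Zhang, A mod 2 index theorem for pin$^-$ manifolds, Sci. China Math. 60 (2017).

\end{thebibliography}

\end{document}
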